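\documentclass[onecolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdef}{\triangleq}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{\textbf{Two-Query Locally Correctable Codes Have Exponential Length over Every Alphabet}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider codes $C\subseteq\Sigma^n$ in which any column of a
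corrupted codeword can be recovered, with probability bounded away from
$1/2$ from above, by reading two columns. We prove that
$\log|C|=O(\log n\cdot\log|\Sigma|)$, with a constant that does not
depend on the alphabet. The code may be nonlinear, and the corrector may
be adaptive and may err on uncorrupted codewords. Array versions of the
simplex code attain the bound up to a constant factor. Bhattacharyya,
Gopi, and Tal proved this bound for non-adaptive zero-error correctors,
leaving the general case open. For linear array codes, our main step
corresponds to the fact that the two
subspaces of a recovery pair coincide modulo the subspace they recover.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\IEEEPARstart{W}{hen} a file is spread over $n$ storage nodes, the
content of a lost or busy node has to be rebuilt from the others. The
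number of nodes contacted is the \emph{locality} of the code
\cite{GHSY12}, and the number of disjoint groups of nodes able to do the
job is its \emph{availability} \cite{RPDV16}. Short of replication, the
most demanding regime is locality two with availability proportional to
$n$. A node can then be rebuilt from two randomly chosen helpers even if
a constant fraction of all nodes hold wrong data. Codes with this last
property are called two-query \emph{locally correctable codes (LCCs)}.

The standard example is the binary simplex code, which stores only about
$\log_2 n$ bits. It is natural to ask how much is gained when each node
holds a long column of symbols. Silberstein, Etzion, and Schwartz
\cite{SES19} constructed array codes of this kind by attaching a subspace
$V_j$ to each node $j$, so that nodes $v$ and $u$ recover node $i$ exactly
when $V_i\subseteq V_v+V_u$. They also separated the recovery of a single
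symbol from the recovery of a whole node.

The two tasks behave very differently. Let $\Sigma$ be the set of possible
contents of a node, and let $k$ be the number of bits in the file. If one
bit of the file is requested at a time, large nodes help a great deal. The
private information retrieval (PIR) scheme of Dvir and Gopi \cite{DG16}
gives two-query locally \emph{decodable} codes with
$\log n+\log|\Sigma|=k^{o(1)}$. For the recovery of whole nodes,
Bhattacharyya, Gopi, and Tal \cite{BGT17} proved the bound
\begin{equation}
\label{eq:goal}
k=O(\log n\cdot\log|\Sigma|),\qquad\text{that is,}\qquad
n\geq 2^{\Omega(k/\log|\Sigma|)},
\end{equation}
provided the corrector is \emph{zero-error}. This means that it is
non-adaptive and never fails on an uncorrupted codeword.

The usual definition of an LCC asks only for success with probability,
say, $2/3$, and \cite{BGT17} leaves open whether \eqref{eq:goal} holds
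under this definition. The proof in \cite{BGT17} derives each column from
$O(\log n)$ known columns by a chain of about $\log n$ recoveries. If
every link may fail with constant probability, almost all such chains may
give a wrong answer. To our knowledge, the best bound on the length of
general two-query LCCs over large alphabets has remained the quadratic
bound $n=\Omega((k/\log|\Sigma|)^2)$ of Katz and Trevisan \cite{KT00}.

\subsection{Our Contribution}

We prove \eqref{eq:goal} for all two-query LCCs. Table~\ref{tb:bounds}
compares the result with earlier bounds. Below, $\delta$ is the fraction of
corrupted columns and $\eps$ is the advantage of the corrector (see
Definition~\ref{def:lcc}).

\begin{itemize}
\item
Theorem~\ref{th:main} shows that
$k\leq(2/(\eps\delta))^{O(1)}\log_2 n\cdot\log_2|\Sigma|$ for every
alphabet and every code. The corrector may be adaptive. It is only required
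to output the right column with probability larger by $\eps$ than that of
any single wrong value.
\item
Corollary~\ref{cor:tight} deduces that stacking copies of the binary
simplex code is optimal up to a constant factor, for every length and every
alphabet size.
\item
Corollary~\ref{cor:pir} deduces that a two-server PIR scheme which queries
columns of a two-query LCC communicates $\Omega(\sqrt{k})$ bits. Thus the
gap between decoding and correcting found in \cite{BGT17} does not depend
on the zero-error assumption.
\end{itemize}

\begin{table}[htb]
\caption{Upper bounds on $k=\log_2|C|$ for two-query LCCs, with $\delta$ and $\eps$ fixed.}
\label{tb:bounds}
\begin{center}
\begin{tabular}{l|l|l|l}
\textbf{Reference} & \textbf{Code} & \textbf{Corrector} & \textbf{Bound}\\
\hline
\cite{KT00} & arbitrary & may err & $O(\sqrt{n}\cdot\log|\Sigma|)$\\
\cite{KdW04,WdW05} & arbitrary & may err & $|\Sigma|^{O(1)}\log n$\\
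\cite{DS07} & linear over the field $\Sigma$ & may err & $O(\log n\cdot\log|\Sigma|)$\\
\cite{BGT17,DGGW20} & arbitrary & zero-error & $O(\log n\cdot\log|\Sigma|)$\\
Theorem~\ref{th:main} & arbitrary & may err, adaptive & $O(\log n\cdot\log|\Sigma|)$\\
\end{tabular}
\end{center}
\end{table}

The main step has a linear analogue in the subspace description of \cite{SES19}.
Suppose that $V_i\subseteq V_v+V_u$, that the three subspaces have equal
dimension, and that $V_i$ meets the other two trivially. Then $V_v$ and
$V_u$ become \emph{equal} modulo $V_i$. Similarly, we reveal the recovered
column and watch its two helpers become correlated. Given $s$ columns, the
$n\times n$ matrix of correlations then records which of them were
revealed. This matrix is positive semidefinite, which forces
$s=O(\log n)$. The step involves no chain of recoveries, so errors do not
accumulate.

\subsection{Related Bounds}

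\begin{itemize}
\item
\textbf{Linear codes.} Exponential bounds for two-query locally decodable
codes were proved in \cite{GKST06} over small fields and in \cite{DS07}
over all fields. Sharper bounds for LCCs over prime fields appear in
\cite{BDSS16}. These results do not give \eqref{eq:goal} for array codes
with long columns.
\item
\textbf{Nonlinear codes.} The bound of \cite{KT00}, extended to adaptive
decoders in \cite{DJKLR05}, and the bounds of \cite{KdW04,WdW05}, were
proved for locally decodable codes. Their transfer to LCCs is discussed in
\cite{BGT17}. The exponential bounds among them say nothing once $|\Sigma|$
exceeds a power of $k$.
\item
\textbf{Zero-error correctors.} The closest results to ours are
\cite{BGT17} and its treatment by spanoids in \cite{DGGW20}. Both grow a
set of known columns by adding one column at a time.
Lemma~\ref{lem:alphabet} adapts this argument, but uses it only to reduce
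the alphabet to polynomial size.
\item
\textbf{Other tools that we use.} Erasing frequently queried columns is the
smoothing method of \cite{KT00}. Lemma~\ref{lem:pin} is a form of the
pinning lemma \cite{Mon08,RT12}. Passing from constraints over a large
alphabet to unit vectors was suggested by the analysis of unique games on
expanders \cite{AKKSTV08}. Lemma~\ref{lem:count} is essentially the
small-alphabet bound of \cite{KdW04}, proved through the known connection
between local codes and norms of random matrix sums (see, e.g.,
\cite{BDG19}). The new step is Lemma~\ref{lem:lists}.
\end{itemize}

\subsection{Paper Organization}

Section~\ref{sec:pre} contains the definitions and the two inequalities
that we quote. Section~\ref{sec:main} defines the overlap matrix for
arbitrary codes and proves the bound. Section~\ref{sec:conc} lists some
remaining questions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
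\section{Preliminaries}
\label{sec:pre}

Throughout, $n\geq2$, $[n]\eqdef\{1,\dots,n\}$, and $\Sigma$ is a finite set
with at least two elements, one of which is denoted by $0$. A \emph{code} is
a nonempty set $C\subseteq\Sigma^n$. The entries $c_1,\dots,c_n$ of a word
$\bc$ are its \emph{columns}, and $\bc_J$ is its restriction to
$J\subseteq[n]$. The distance $d(\bc,\by)$ is the number of columns in which
two words differ. A \emph{linear array code} is an $\F_q$-linear code with
$\Sigma=\F_q^b$. We write $\ind{\cdot}$ for an indicator, and we measure
entropy in nats.

\begin{definition}
A \emph{recovery rule} $\tau$ consists of a position $v_\tau\in[n]$ and two
maps $u_\tau:\Sigma\to[n]$ and $g_\tau:\Sigma^2\to\Sigma$. On a word $\by$,
its \emph{first query} is $v=v_\tau$, its \emph{second query} is
$u=u_\tau(y_v)$, and its output is $\tau(\by)\eqdef g_\tau(y_v,y_u)$.
\end{definition}

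A randomized, possibly adaptive, algorithm that reads two columns is a
probability distribution on the finite set of recovery rules.

\begin{definition}
\label{def:lcc}
Let $0<\delta,\eps\leq1$. A code $C\subseteq\Sigma^n$ is a
\emph{$(\delta,\eps)$-LCC} if for every $i\in[n]$ there is a distribution
$\cT_i$ on recovery rules such that
\[
\Pr_{\tau\sim\cT_i}[\tau(\by)=c_i]\geq\Pr_{\tau\sim\cT_i}[\tau(\by)=\sigma]+\eps
\]
for all $\bc\in C$, all $\by\in\Sigma^n$ with $d(\bc,\by)\leq\delta n$, and
all $\sigma\in\Sigma\setminus\{c_i\}$.
\end{definition}

A corrector that succeeds with probability at least $(1+\eps)/2$ meets this
condition. Some advantage is necessary, since over a binary alphabet
guessing succeeds with probability $1/2$ for any code. Every subcode of a
$(\delta,\eps)$-LCC is a $(\delta,\eps)$-LCC. Distinct codewords $\bc,\bc'$
satisfy
\begin{equation}
\label{eq:dist}
d(\bc,\bc')>\delta n,
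\end{equation}
since otherwise, on the word $\by=\bc$ and at a position with
$c_i\neq c'_i$, each of $c_i$ and $c'_i$ would be a more likely output than
the other.

We write $\poly$ for any positive quantity bounded by
$(2/(\eps\delta))^{\kappa}$, where $\kappa$ is an absolute constant.

\begin{example}
\label{ex:simplex}
Let $m=\lfloor\log_2n\rfloor$ and $b=\lfloor\log_2|\Sigma|\rfloor$, and
identify $\F_2^b$ with a subset of $\Sigma$. Encode $A\in\F_2^{b\times m}$ by
the columns $Ax$, $x\in\F_2^m$, followed by $n-2^m$ zero columns. Apart from
zero columns, each of the $b$ rows is a simplex codeword. To recover $Ax$,
add the columns indexed by $z$ and $x+z$, for a uniform $z\in\F_2^m$. Each of
them is corrupted with probability at most $2\delta$. Hence, for
$\delta<1/8$, this is a $(\delta,1-8\delta)$-LCC with $2^{bm}$ codewords.
\end{example}

We denote the spectral norm of a real matrix by $\|A\|$, and put
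$\langle A,K\rangle\eqdef\sum_{v,u}A_{vu}K_{vu}$. If $K$ is positive
semidefinite, then $\langle A,K\rangle\leq\|A\|\operatorname{tr}K$. If $A$
has nonnegative entries and all its row and column sums are at most $\rho$,
then $\|A\|\leq\rho$. If $0\leq A'\leq A$ entrywise, then $\|A'\|\leq\|A\|$.
We also need the matrix Khintchine inequality and Sudakov's inequality.

\begin{theorem}[{\cite[Th.~4.1.1]{Tro15}}]
\label{th:khin}
Let $A_1,\dots,A_s$ be real $D\times D$ matrices, and let
$\nu=\max\{\|\sum_aA_aA_a^{\top}\|,\|\sum_aA_a^{\top}A_a\|\}$. If
$\xi_1,\dots,\xi_s$ are independent uniform signs, or independent standard
Gaussian variables, then
\[
\E\Bigl\|\sum_a\xi_aA_a\Bigr\|\leq\sqrt{2\nu\ln(2D)}.
\]
\end{theorem}

\begin{theorem}[{\cite[Th.~3.18]{LT91}}]
\label{th:sud}
There is an absolute constant $\kappa_0>0$ with the following property. If
$X$ is a finite nonempty set of real vectors with pairwise Euclidean
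distances at least $\Delta$, and $\xi$ is a standard Gaussian vector, then
\[
\E\max_{x\in X}\langle\xi,x\rangle\geq\kappa_0\Delta\sqrt{\ln|X|}.
\]
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Bound for LCCs}
\label{sec:main}

In a linear array code of dimension $M$ over $\F_q$, column $j$ is produced
by $b$ columns of a generator matrix. Their span $V_j\subseteq\F_q^M$ is the
subspace attached to it in \cite{SES19}. The messages that give a prescribed
value to column $j$ form a coset of $V_j^\perp$. These cosets have a
counterpart in every code.

\begin{definition}
\label{def:kernel}
Let $C$ be a code and $\bc\in C$. For $J\subseteq[n]$, let
$E_J\eqdef\{\bc'\in C:\bc'_J=\bc_J\}$. For $T\subseteq[n]$ define
\[
p_T(j_1,\dots,j_r)\eqdef\frac{|E_{T\cup\{j_1,\dots,j_r\}}|}{|E_T|},
\qquad
K^T_{vu}\eqdef\frac{p_T(v,u)}{\sqrt{p_T(v)\,p_T(u)}}.
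\]
We call the $n\times n$ matrix $K^T$ the \emph{overlap matrix} of $\bc$
modulo $T$.
\end{definition}

All these quantities depend on $\bc$, and they are positive because
$\bc\in E_J$.

\begin{example}
\label{ex:linear}
For a linear array code, put $V_J=\sum_{j\in J}V_j$. Then
$|E_J|=q^{M-\dim V_J}$, and so
\[
K^T_{vu}=q^{-d_S(V_T+V_v,\,V_T+V_u)/2},
\]
where $d_S(X,Y)=2\dim(X+Y)-\dim X-\dim Y$ is the subspace distance. Suppose
that $V_i\subseteq V_v+V_u$, that all three have dimension $b$, and that
$V_i\cap V_v=V_i\cap V_u=\{0\}$. Then $V_i+V_v=V_v+V_u=V_i+V_u$, and
therefore $K^{\emptyset}_{vu}=q^{-b}$ while $K^{\{i\}}_{vu}=1$.
\end{example}

The next two lemmas allow us to reproduce this jump without linearity.

\begin{lemma}
\label{lem:basic}
Let $C$ be a code and $T\subseteq T'\subseteq[n]$.
\begin{enumerate}
\item
For every $\bc\in C$, the matrix $K^T$ is positive semidefinite, has trace
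$n$, and has entries in $[0,1]$.
\item
Let $\bc$ be uniform on $C$, let $j\in[n]$ be a function of $\bc_{T'}$, and
let $\gamma>0$. Then $\Pr[p_{T'}(j)<\gamma\,p_T(j)]\leq\gamma$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Scale the indicator vectors of the sets $E_{T\cup\{v\}}$, $v\in[n]$, to unit
length. Their Gram matrix is $K^T$, which gives the first claim. For the
second, condition on $\bc_{T'}$, which fixes $j$. The event says that $c_j$ is
a value $\sigma$ with
$\Pr[c_j=\sigma\mid\bc_{T'}]<\gamma\Pr[c_j=\sigma\mid\bc_T]$. Summing this
inequality over all such $\sigma$ gives the bound.
\end{IEEEproof}

\begin{lemma}
\label{lem:pin}
Suppose that every column takes at most $e^h$ values on $C$, and let
$N\geq1$ and $m\geq0$ be integers. Choose $\bc\in C$,
$t\in\{0,\dots,N-1\}$, and $i,j,j_1,j_2,\ldots\in[n]$ uniformly and
independently. Put $B=\{j_1,\dots,j_t\}$ and $T=\{j_1,\dots,j_{t+m}\}$. Then
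\begin{enumerate}
\item
$\Pr[p_T(i,j)>2p_T(i)p_T(j)]\leq6h/N$.
\item
$\E[\ind{p_B(i)<\theta}\,p_T(i)]\leq\theta+m/N$ for every $\theta>0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $T_r=\{j_1,\dots,j_r\}$, and let $\phi(r)\in[0,h]$ be the average of the
entropy $H(c_i\mid\bc_{T_r})$ over $i,j_1,\dots,j_r$. The average of the
mutual information $I(c_i;c_j\mid\bc_{T_r})$ is $\phi(r)-\phi(r+1)$.
Averaging over $t$ gives a telescoping sum, so the average of
$I(c_i;c_j\mid\bc_T)$ is at most $h/N$. Fix $T,i,j$ and $\bc_T$. Let $P$ be
the conditional law of $(c_i,c_j)$, and let $Q$ be the product of its
marginals. The mutual information of $P$ is $\sum_zQ(z)f(P(z)/Q(z))$, where
$f(x)=x\ln x-x+1$. We have $f\geq0$, and $f(x)\geq x/6$ for $x\geq2$. Hence
the $P$-measure of $\{z:P(z)>2Q(z)\}$ is at most six times the mutual
information. This proves the first claim.

For the second, let $\psi(r)=\E\,p_{T_r}(i)\in[0,1]$. Then
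\[
\E[p_T(i)-p_B(i)]=\frac1N\sum_{t=0}^{N-1}\bigl(\psi(t+m)-\psi(t)\bigr)\leq\frac mN.
\]
Write $w=\ind{p_B(i)<\theta}$. Fix $B,T,i$ and $\bc_B$, and let $L$ be the set
of values $\sigma$ with $\Pr[c_i=\sigma\mid\bc_B]\geq\theta$. Under this
conditioning, Jensen's inequality gives
\[
\E[(1-w)p_T(i)]=\sum_{\sigma\in L}\E\bigl[\Pr[c_i=\sigma\mid\bc_T]^2\bigr]
\geq\sum_{\sigma\in L}\Pr[c_i=\sigma\mid\bc_B]^2=\E[(1-w)p_B(i)].
\]
Removing the conditioning and subtracting, we obtain
$\E[w\,p_T(i)]\leq\E[w\,p_B(i)]+m/N\leq\theta+m/N$.
\end{IEEEproof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{From Correctors to Fractional Availability}

A zero-error corrector supplies many disjoint recovery pairs for each
column. For a general corrector we obtain a fractional family of recovery
rules, which is allowed to depend on the codeword. From now on,
\[
\eta\eqdef\frac{\eps^2\delta}{12}.
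\]

\begin{lemma}
\label{lem:avail}
Let $C$ be a $(\delta,\eps)$-LCC and $i\in[n]$. There is a distribution
$\cD_i$ on recovery rules whose first query is uniform on $[n]$, and for every
$\bc\in C$ there is a nonnegative measure $\lambda_{i,\bc}\leq\cD_i$ of total
mass $\eta$, such that:
\begin{enumerate}
\item
Every rule $\tau$ in the support of $\lambda_{i,\bc}$ satisfies
$\tau(\bc)=c_i$.
\item
For every $j\in[n]$, the rules whose first query is $j$ have
$\lambda_{i,\bc}$-measure at most $1/n$, and so do the rules whose second
query on $\bc$ is $j$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $\cH$ be the set of positions that are the first query of
$\tau\sim\cT_i$ with probability greater than $2/(\delta n)$. Then
$|\cH|\leq\delta n/2$. Define a random rule $\tau'$ as follows. Draw
$\tau\sim\cT_i$ and simulate it, treating every column in $\cH$ as $0$. If
$v_\tau\in\cH$, make the first query at a uniform position and ignore the
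answer. Also toss a fair coin. On tails, make the second query at a uniform
position, ignore the answer, and give $\tau$ the answer $0$. The law $\cD'$ of
$\tau'$ does not depend on any codeword. Each position is its first query
with probability at most $2/(\delta n)+1/n\leq3/(\delta n)$. We may therefore
add mass on arbitrary rules to $\frac{\delta}{3}\cD'$ and obtain a
distribution $\cD_i$ with a uniform first query.

Fix $\bc\in C$, and let $\bc^0$ be $\bc$ with the columns in $\cH$ set to $0$.
Let $v$ and $u$ be the queries of $\tau$ on $\bc^0$. Let $\cH'$ be the set of
positions $j$ with $\Pr[u=j]>4/(\eps\delta n)$, so that
$|\cH'|\leq\eps\delta n/4$. Let $\by$ be $\bc$ with the columns in
$\cH\cup\cH'$ set to $0$. Then $d(\bc,\by)\leq\delta n$, and so
$\Pr[\tau(\by)=c_i]\geq\eps$. Moreover,
\[
\Pr[v\in\cH'\setminus\cH]\leq\frac{\eps\delta n}{4}\cdot\frac{2}{\delta n}=\frac{\eps}{2}.
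\]
With probability at least $\eps/2$ we thus have both $\tau(\by)=c_i$ and
$y_v=c^0_v$. In this case $u$ is also the second query of $\tau$ on $\by$. Call
an outcome \emph{good} if this happens and, in addition, either $u\notin\cH'$
and the coin shows heads, or $u\in\cH'$ and the coin shows tails.

The good outcomes have probability at least $\eps/4$. In each of them the
simulation on $\bc$ gives $\tau$ the answers $y_v$ and $y_u$, so
$\tau'(\bc)=c_i$. The probability that the outcome is good and that the second
query of $\tau'$ on $\bc$ is a given position is at most
\[
\frac12\cdot\frac{4}{\eps\delta n}+\frac{1}{2n}\leq\frac{3}{\eps\delta n}.
\]
Take the law of $\tau'$ restricted to the good outcomes, and multiply it by
$\eps\delta/3$. The resulting measure is at most $\cD_i$, has both required
properties, and has mass at least $\eta$. Scale it down to mass $\eta$.
\end{IEEEproof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
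\subsection{Reducing the Column Alphabet}

To apply Lemma~\ref{lem:pin} with $N=O(\log n)$, we need columns that take
only $n^{O(1)}$ values. Chains of recoveries suffice for this purpose, since
we may list the outputs of all chains without knowing which one is right.

\begin{lemma}
\label{lem:alphabet}
Let $C$ be a $(\delta,\eps)$-LCC, and let $R=\lceil65\eta^{-2}\ln n\rceil$.
There is a subcode $C_1\subseteq C$ on which every column takes at most $2^R$
values, and
\[
|C_1|\geq|C|\left(\frac{\eta}{8|\Sigma|^2}\right)^{R}.
\]
\end{lemma}
\begin{IEEEproof}
If $|\Sigma|\leq n$ we take $C_1=C$, since $n\leq2^R$. Assume $|\Sigma|>n$.

A \emph{round} consists of a uniform position $v$ and, for each $i\in[n]$, a
rule $\tau_i$ drawn from $\cD_i$ conditioned on having first query $v$. The
unconditional law of $\tau_i$ is $\cD_i$. We perform $R$ independent rounds.
Fix $\bc\in C$. We maintain a set $S$ of \emph{reached} positions, initially
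empty. A round replaces $S$ by
\[
S\cup\{v\}\cup\{i:\tau_i(\bc)=c_i\text{ and }u_{\tau_i}(c_v)\in S\}.
\]
Let $P_{ij}$ be the $\lambda_{i,\bc}$-measure of the rules whose second query
on $\bc$ is $j$, and write $P(i,J)=\sum_{j\in J}P_{ij}$. Then $P_{ij}\leq1/n$
and $P(i,[n])=\eta$, and a round reaches $i$ with probability at least
$P(i,S)$.

We claim that all positions are reached with probability at least
$(\eta/(8n))^R$. To show this we set a goal for each round, which is met with
conditional probability at least $\eta/(8n)$ whenever all earlier goals were
met.

We first group rounds into phases. A phase starts from a reached set $S_0$
whose complement $U$ has more than $\eta n/2$ elements. It ends as soon as
$A\eqdef S\cap U$ has more than $\eta n/4$ elements. The matrix
\[
Q_{ij}=\frac1\eta\left(P_{ij}+\frac{P(i,S_0)}{|U|}\right),\qquad i,j\in U,
\]
is stochastic. Let $\pi$ be a stationary distribution for it. The goal of the
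first round of the phase is that $v\in U$ and $\pi_v\geq1/n$, which has
probability at least $1/n$. At the start of any later round of the phase we
have $|A|\leq\eta n/4$, so for all $i\in U$,
\[
Q(i,A)\leq\frac{|A|}{\eta n}+\frac{|A|}{|U|}\leq\frac34,
\qquad
P(i,S)=P(i,A)+P(i,S_0)\geq\eta\,Q(i,A).
\]
By stationarity, the expected increase of $\pi(A)$ in this round is at least
\[
\eta\sum_{i\in U\setminus A}\pi_iQ(i,A)
=\eta\Bigl(\pi(A)-\sum_{i\in A}\pi_iQ(i,A)\Bigr)\geq\frac{\eta}{4}\pi(A).
\]
The goal is an increase of at least $\eta\pi(A)/8$. Since the increase lies in
$[0,1]$, the goal is met with probability at least
$\eta\pi(A)/8\geq\eta/(8n)$. If all goals are met, a phase has at most
$1+\ln n/\ln(1+\eta/8)\leq1+16\eta^{-1}\ln n$ rounds. There are at most
$4/\eta$ phases.

When no further phase can start, at most $\eta n/2$ positions are unreached,
and so $P(i,S)\geq\eta/2$ for all $i$. The goal of each remaining round is to
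reach at least an $\eta/4$ fraction of the unreached positions. It is met with
probability at least $\eta/4$, and at most $1+4\eta^{-1}\ln n$ such rounds
leave no position unreached. Since $\eta\leq1/12$ and $n\geq2$, the total
number of rounds is at most $R$. This proves the claim.

By averaging, some fixed sequence of $R$ rounds reaches all positions for at
least $|C|(\eta/(8n))^R$ codewords. At least a $|\Sigma|^{-R}$ fraction of
these codewords agree with one another at the $R$ chosen positions $v$. Let
$C_1$ be such a set. It has the stated size because $n<|\Sigma|$.

Finally, we build lists $L_i$, initially empty. In each round, add to $L_i$
the values $g_{\tau_i}(c_v,\sigma)$, where $\sigma$ runs over the previous list
of the position $u_{\tau_i}(c_v)$, and add $c_v$ to $L_v$. The lists are the
same for all $\bc\in C_1$. By induction, after $r$ rounds each list has at most
$2^r-1$ elements, and $c_i\in L_i$ whenever $i$ has been reached for $\bc$.
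\end{IEEEproof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Lists of Constant Size}

We now come to the main step. The hypotheses of Example~\ref{ex:linear} have
the following substitutes. Containment is replaced by Lemma~\ref{lem:avail},
and trivial intersection by Lemma~\ref{lem:pin}. In place of equal dimensions,
we use recovered columns that are at least as unpredictable as their helpers.
Such columns can be used because an LCC recovers \emph{every} column in full.

\begin{lemma}
\label{lem:lists}
Let $C_1$ be a $(\delta,\eps)$-LCC on which every column takes at most $e^h$
values. There are a subcode $C_2\subseteq C_1$ and lists
$L_1,\dots,L_n\subseteq\Sigma$, each of size at most $\poly$, such that
\[
|C_2|\geq\tfrac12|C_1|\cdot|\Sigma|^{-\poly\cdot(h+\ln n)},
\]
and every $\bc\in C_2$ has at most $\delta n/2$ positions $j$ with
$c_j\notin L_j$.
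\end{lemma}
\begin{IEEEproof}
Definition~\ref{def:kernel} is applied to the code $C_1$ throughout. Set
\[
\gamma_1=\frac{\eta^2}{128},\qquad
\zeta=\frac{\eta\gamma_1^2}{64},\qquad
\gamma_2=\frac{\eta\zeta}{8},\qquad
\theta=\frac{\gamma_2\zeta}{32},\qquad
s=\left\lceil\frac{32\ln(2n)}{\eta^2\zeta^2}\right\rceil,\qquad
N=\left\lceil\frac{s}{\theta}+\frac{96h}{\eta\zeta}\right\rceil.
\]
Then $1/(\gamma_1\theta)\leq\poly$ and $N+s\leq\poly\cdot(h+\ln n)$. Say that
$T$ \emph{predicts} $\bc$ if at most $\delta n/2$ positions $j$ satisfy
$p_T(j)<\gamma_1\theta$.

Suppose that some $T$ with $|T|\leq N+s$ predicts at least half of $C_1$. Let
$C_2$ consist of the predicted codewords with the most frequent value $z$ of
$\bc_T$. Let $L_j$ be the set of values $\sigma$ with
$\Pr[c_j=\sigma\mid\bc_T=z]\geq\gamma_1\theta$, where $\bc$ is uniform on
$C_1$. These choices prove the lemma. We therefore assume that
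\begin{equation}
\label{eq:contrary}
\text{every $T$ with $|T|\leq N+s$ predicts less than half of $C_1$,}
\end{equation}
and derive a contradiction.

Choose the following uniformly and independently: a codeword $\bc\in C_1$, an
integer $t\in\{0,\dots,N-1\}$, positions $j_1,\dots,j_{N}$ and
$i_1,\dots,i_s$, and signs $\xi_1,\dots,\xi_s$. Put
\[
B=\{j_1,\dots,j_t\},\qquad
T=B\cup\{i_a:a\geq2,\ \xi_a=1\},\qquad
w_a=\ind{p_B(i_a)<\theta}.
\]
Write $i=i_1$, $w=w_1$ and $p=p_T$. Finally, draw a rule $\tau$ from
$\lambda_{i,\bc}/\eta$, and let $v$ and $u$ be its queries on $\bc$. We
estimate
\[
\Gamma\eqdef\E\bigl[w\,K^{T\cup\{i\}}_{vu}\bigr]-\E\bigl[w\,K^{T}_{vu}\bigr]
\]
in two ways.

\emph{Step 1: An upper bound on $\Gamma$.}
Let $A_a$ be the $n\times n$ matrix whose $(j,j')$ entry is the
$\lambda_{i_a,\bc}$-measure of the rules that query $j$ and then $j'$ on $\bc$.
By Lemma~\ref{lem:avail}, $\|A_a\|\leq1/n$. Neither $A_a$ nor $w_a$ depends on
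the signs. Let $T^*=B\cup\{i_a:a\in[s],\ \xi_a=1\}$. By the first part of
Lemma~\ref{lem:basic}, and Theorem~\ref{th:khin} applied to the signs,
\[
\E\sum_{a=1}^s\xi_aw_a\langle A_a,K^{T^*}\rangle
\leq n\,\E\Bigl\|\sum_{a=1}^s\xi_aw_aA_a\Bigr\|\leq\sqrt{2s\ln(2n)}.
\]
By symmetry, the $s$ terms on the left have the same expectation. Now
$T^*=T\cup\{i\}$ if $\xi_1=1$, and $T^*=T$ otherwise. The first term therefore
has expectation $\eta\Gamma/2$, and so
\begin{equation}
\label{eq:upper}
\Gamma\leq\frac2\eta\sqrt{\frac{2\ln(2n)}{s}}\leq\frac\zeta2.
\end{equation}

\emph{Step 2: Three exceptional events.}
For $\gamma>0$, define
\begin{align*}
\cE_1(\gamma)&:\quad p(i,v,u)<\gamma\,p(v,u),\\
\cE_2(\gamma)&:\quad p(v,u)<\gamma\,p(v)p(u),\\
\cE_3&:\quad p(i,v)>2p(i)p(v)\ \text{ or }\ p(i,u)>2p(i)p(u).
\end{align*}
We show that
\begin{equation}
\label{eq:bad}
\Pr[\cE_1(\gamma)]\leq\frac\gamma\eta,\qquad
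\Pr[\cE_2(\gamma)]\leq\frac\gamma\eta,\qquad
\Pr[\cE_3]\leq\frac{12h}{\eta N}\leq\frac\zeta8.
\end{equation}

Let $\Pr^*$ refer to the experiment in which $\tau$ is drawn from $\cD_i$
instead. In that experiment $\bc$ is independent of $(T,i,\tau)$. By
Lemma~\ref{lem:avail}, every event $\cE$ satisfies
\[
\Pr[\cE]\leq\eta^{-1}\Pr\nolimits^*[\cE\text{ and }\tau(\bc)=c_i].
\]
Under $\Pr^*$, fix $T,i,\tau$. Reveal $\bc_T$ and $c_v$, which determines $u$,
and then reveal $c_u$, which determines $\sigma=\tau(\bc)$. When $c_i=\sigma$,
the ratio $p(i,v,u)/p(v,u)$ equals the conditional probability of the event
$c_i=\sigma$. Hence the conditional probability that $c_i=\sigma$ and that
this ratio is less than $\gamma$ is at most $\gamma$. This gives the first
bound. The event $\cE_2(\gamma)$ says that
$p_{T\cup\{v\}}(u)<\gamma\,p_T(u)$, so the second bound follows from the
second part of Lemma~\ref{lem:basic}.

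For the third bound we return to the original experiment. By
Lemma~\ref{lem:avail},
\begin{equation}
\label{eq:smooth}
\Pr[v=j\mid\bc,T,i]\leq\frac1{\eta n},\qquad
\Pr[u=j\mid\bc,T,i]\leq\frac1{\eta n}\qquad\text{for all $j\in[n]$.}
\end{equation}
Given the number $m<s$ of indices $a\geq2$ with $\xi_a=1$, the tuple
$(\bc,B,T,i)$ is distributed as in Lemma~\ref{lem:pin}. The first part of that
lemma and \eqref{eq:smooth} give the bound on $\Pr[\cE_3]$. Its second part
gives
\begin{equation}
\label{eq:gate}
\E[w\,p(i)]\leq\theta+s/N\leq2\theta.
\end{equation}

\emph{Step 3: The helpers have small overlap modulo $T$.}
We always have $p(i,v,u)\leq\sqrt{p(i,v)p(i,u)}$. Outside
$\cE_1(\gamma_2)\cup\cE_3$ it follows that
\[
K^T_{vu}=\frac{p(v,u)}{\sqrt{p(v)p(u)}}
\leq\frac{1}{\gamma_2}\sqrt{\frac{p(i,v)p(i,u)}{p(v)p(u)}}
\leq\frac{2p(i)}{\gamma_2}.
\]
On $\cE_1(\gamma_2)\cup\cE_3$ we use $K^T_{vu}\leq1$. By \eqref{eq:bad} and
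\eqref{eq:gate},
\begin{equation}
\label{eq:before}
\E\bigl[w\,K^T_{vu}\bigr]\leq\frac{\gamma_2}{\eta}+\frac\zeta8+\frac{4\theta}{\gamma_2}=\frac{3\zeta}{8}.
\end{equation}

\emph{Step 4: The helpers often have large overlap modulo $T\cup\{i\}$.}
Let $\cE_0$ be the event that $p(i)<\gamma_1\theta$ and
$p(i)\leq\min\{p(v),p(u)\}$. By \eqref{eq:contrary}, with probability at least
$1/2$ the set $T$ does not predict $\bc$. Fix such $\bc$ and $T$. Let $Z$
consist of $\lceil\eta n/4\rceil$ positions $j$ with the smallest values of
$p(j)$, ties being broken arbitrarily. Since $\eta/4\leq\delta/2$, every
$j\in Z$ has $p(j)<\gamma_1\theta$. The position $i$ is independent of
$(\bc,T)$, so it lies in $Z$ with probability at least $\eta/4$. If it does,
fewer than $\eta n/4$ positions $j$ have $p(j)<p(i)$. By \eqref{eq:smooth}, the
probability that $v$ or $u$ is one of them is at most $1/2$. Hence
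$\Pr[\cE_0]\geq\eta/16$.

If $\cE_0$ holds and $w=0$, then $p_T(i)<\gamma_1p_B(i)$. By
Lemma~\ref{lem:basic}, this has probability at most $\gamma_1$. Using
\eqref{eq:bad}, the probability that $\cE_0$ holds, that $w=1$, and that none of
$\cE_1(\gamma_1),\cE_2(\gamma_1),\cE_3$ holds, is at least
\[
\frac\eta{16}-\gamma_1-\frac{2\gamma_1}{\eta}-\frac\zeta8
\geq\frac\eta{16}-\frac\eta{128}-\frac\eta{64}-\frac\eta{128}=\frac\eta{32}.
\]
On this event,
\[
K^{T\cup\{i\}}_{vu}=\frac{p(i,v,u)}{\sqrt{p(i,v)p(i,u)}}
\geq\frac{\gamma_1^2\,p(v)p(u)}{2p(i)\sqrt{p(v)p(u)}}
=\frac{\gamma_1^2}{2}\cdot\frac{\sqrt{p(v)p(u)}}{p(i)}\geq\frac{\gamma_1^2}{2}.
\]
Overlaps are nonnegative, so
$\E[w\,K^{T\cup\{i\}}_{vu}]\geq\eta\gamma_1^2/64=\zeta$. Together with
\eqref{eq:before} this gives $\Gamma\geq5\zeta/8$, which contradicts
\eqref{eq:upper}.
\end{IEEEproof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
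\subsection{Counting the Codewords}

Columns that fall outside their lists may be treated as corruptions. This
leaves a problem over a small alphabet.

\begin{lemma}
\label{lem:count}
Let $C_2$ be a $(\delta,\eps)$-LCC. Let $L_1,\dots,L_n\subseteq\Sigma$ be
lists of size at most $\Lambda$, each containing $0$, such that every
$\bc\in C_2$ has at most $\delta n/2$ positions $j$ with $c_j\notin L_j$. Then
\[
\ln|C_2|\leq\frac{144\Lambda^6}{\kappa_0^2\eps^2\delta^3}\ln(2n\Lambda).
\]
\end{lemma}
\begin{IEEEproof}
For $\bc\in C_2$, obtain $\by(\bc)$ by setting to $0$ every column that lies
outside its list. For a rule $\tau$, let
$J_\tau=\{v_\tau\}\cup u_\tau(L_{v_\tau})$, a set of at most $2\Lambda$
positions. Define
\[
\cH_i=\Bigl\{j:\Pr_{\tau\sim\cT_i}[j\in J_\tau]>\frac{4\Lambda}{\delta n}\Bigr\},
\]
so that $|\cH_i|\leq\delta n/2$. Obtain $\by^i(\bc)$ from $\by(\bc)$ by setting
the columns in $\cH_i$ to $0$. Then $d(\bc,\by^i(\bc))\leq\delta n$. Let
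$F(\bc)$ be the vector with coordinates
\[
F_{i,\sigma}(\bc)=\Pr_{\tau\sim\cT_i}[\tau(\by^i(\bc))=\sigma],\qquad i\in[n],\ \sigma\in\Sigma.
\]

Let $\bc\neq\bc'$ be codewords, and put $z=F(\bc)-F(\bc')$. If $c_i\neq c'_i$,
then Definition~\ref{def:lcc} gives $z_{i,c_i}-z_{i,c'_i}\geq2\eps$, and hence
$z_{i,c_i}^2+z_{i,c'_i}^2\geq2\eps^2$. By \eqref{eq:dist},
\begin{equation}
\label{eq:sep}
\|F(\bc)-F(\bc')\|_2\geq\eps\sqrt{2\delta n}.
\end{equation}

Next we write each coordinate of $F$ as a quadratic form. Let
$\Omega=\{(j,\alpha):j\in[n],\ \alpha\in L_j\}$, and let
$x_{\bc}\in\R^\Omega$ be the indicator vector of the $n$ pairs $(j,y_j(\bc))$.
For $(j,\alpha)\in\Omega$, define $e^i_{j,\alpha}\in\R^\Omega$ as follows. If
$j\notin\cH_i$, it is the unit vector at $(j,\alpha)$. If $j\in\cH_i$ and
$\alpha=0$, all its entries equal $1/n$. Otherwise it is zero. In each case
$\langle e^i_{j,\alpha},x_{\bc}\rangle=\ind{y^i_j(\bc)=\alpha}$. Therefore
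$F_{i,\sigma}(\bc)=x_{\bc}^{\top}A_{i,\sigma}x_{\bc}$, where
\[
A_{i,\sigma}=\E_{\tau\sim\cT_i}\sum_{\alpha\in L_{v_\tau}}\ \sum_{\beta\in L_{u_\tau(\alpha)}}
\ind{g_\tau(\alpha,\beta)=\sigma}\;e^i_{v_\tau,\alpha}\bigl(e^i_{u_\tau(\alpha),\beta}\bigr)^{\top}.
\]
These matrices have nonnegative entries and do not depend on $\bc$.

Fix $i$. Put $A_i=\sum_\sigma A_{i,\sigma}$ and
$f_\tau=\sum_{j\in J_\tau}\sum_{\alpha\in L_j}e^i_{j,\alpha}$. Then
$A_i\leq\E f_\tau f_\tau^{\top}$ entrywise. The entries of $f_\tau$ sum to at
most $2\Lambda^2$, and each entry of $\E f_\tau$ is at most
$4\Lambda/(\delta n)+2\Lambda/n\leq6\Lambda/(\delta n)$. Thus all row and column
sums of $A_i$ are at most $\rho/n$, where $\rho=12\Lambda^3/\delta$, and so
$\|A_i\|\leq\rho/n$. Entrywise we have
$\sum_\sigma A_{i,\sigma}A_{i,\sigma}^{\top}\leq A_iA_i^{\top}$ and
$\sum_\sigma A_{i,\sigma}^{\top}A_{i,\sigma}\leq A_i^{\top}A_i$. It follows that
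the family of all $A_{i,\sigma}$ has $\nu\leq\rho^2/n$ in
Theorem~\ref{th:khin}.

Let $\xi=(\xi_{i,\sigma})$ be a standard Gaussian vector. We have
$\|x_{\bc}\|_2^2=n$ and $|\Omega|\leq n\Lambda$. By \eqref{eq:sep} and
Theorems~\ref{th:sud} and~\ref{th:khin},
\[
\kappa_0\eps\sqrt{2\delta n\ln|C_2|}
\leq\E\max_{\bc\in C_2}\langle\xi,F(\bc)\rangle
\leq n\,\E\Bigl\|\sum_{i,\sigma}\xi_{i,\sigma}A_{i,\sigma}\Bigr\|
\leq\rho\sqrt{2n\ln(2n\Lambda)}.
\]
Squaring gives the result.
\end{IEEEproof}

The three reductions combine to give our main result.

\begin{theorem}
\label{th:main}
There is an absolute constant $\kappa$ such that, for every $n\geq2$ and every
finite alphabet $\Sigma$ with $|\Sigma|\geq2$, every $(\delta,\eps)$-LCC
$C\subseteq\Sigma^n$ satisfies
\[
\log_2|C|\leq\left(\frac{2}{\eps\delta}\right)^{\kappa}\log_2n\cdot\log_2|\Sigma|.
\]
\end{theorem}
\begin{IEEEproof}
Let $C_1$ be the subcode given by Lemma~\ref{lem:alphabet}. Then
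\[
\ln|C|\leq\ln|C_1|+R\ln(8|\Sigma|^2/\eta)\leq\ln|C_1|+\poly\cdot\ln n\cdot\ln|\Sigma|.
\]
Apply Lemma~\ref{lem:lists} to $C_1$ with $h=R\leq\poly\cdot\ln n$. It gives a
subcode $C_2$ with
\[
\ln|C_1|\leq\ln|C_2|+\poly\cdot\ln n\cdot\ln|\Sigma|,
\]
together with lists of size at most $\poly$. Add $0$ to each list.
Lemma~\ref{lem:count} now gives $\ln|C_2|\leq\poly\cdot\ln n$.
\end{IEEEproof}

\begin{corollary}
\label{cor:tight}
Fix $0<\delta<1/8$ and $0<\eps\leq1-8\delta$. The largest value of $\log_2|C|$
over all $(\delta,\eps)$-LCCs $C\subseteq\Sigma^n$ is
$\Theta(\log n\cdot\log|\Sigma|)$, uniformly in $n$ and $\Sigma$.
\end{corollary}
\begin{IEEEproof}
Combine Theorem~\ref{th:main} with Example~\ref{ex:simplex}.
\end{IEEEproof}

In a PIR scheme built from a code, a query names a column and the answer is
that column. The communication is thus of order $\log n+\log|\Sigma|$.

\begin{corollary}
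\label{cor:pir}
For fixed $\delta$ and $\eps$, every $(\delta,\eps)$-LCC with $2^k$ codewords
has $\log_2n+\log_2|\Sigma|=\Omega(\sqrt k)$. In particular, no two-query LCC
has the parameters of the locally decodable codes of \cite{DG16}.
\end{corollary}
\begin{IEEEproof}
Apply the inequality of arithmetic and geometric means to
Theorem~\ref{th:main}.
\end{IEEEproof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
\label{sec:conc}

A two-query LCC stores at most $O(\log n)$ columns' worth of information,
whatever the size of a column. Nonlinearity, adaptivity, and errors of the
corrector gain at most a constant factor over stacked simplex codes. For linear
array codes, the entries of the overlap matrix used in the proof are
a function of the subspace distance. The following
questions are not answered here.

\begin{enumerate}
\item
The exponent $\kappa$ given by our proof is large, and for zero-error
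correctors \cite{BGT17,DGGW20} have a much better dependence on $\delta$. For
fixed $\eps$, can the constant in Theorem~\ref{th:main} be taken to be
$O(1/\delta)$?
\item
Does every two-query locally decodable code $\Sigma^m\to\Sigma^n$, whose
decoder returns a whole message symbol, satisfy $m=O(\log n)$? For codes that
are linear over the field $\Sigma$ this was proved in \cite{DS07}.
\item
With three or more queries, revealing the recovered column no longer makes two
helpers coincide. Is there a substitute for the overlap matrix that gives
superpolynomial bounds independent of the alphabet?
\end{enumerate}

\end{document}
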